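\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true,colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}
\newcommand{\bfk}{\mathbf k}
\newcommand{\sqq}{\mathbf v}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
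\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\SDH}{\mathcal{SD}\widetilde{\mathcal H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}

\begin{document}

\title[Hereditary categories and quantum loop algebras]
{Hereditary categories of finite rank and Hall algebra realizations of quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semi-derived Ringel-Hall algebra is defined for every finitary hereditary abelian category, yet its known applications all use quivers or weighted curves. In this paper we prove that a connected Ext-finite hereditary category whose Euler form has finite rank either is a length category or satisfies Serre duality. The field is arbitrary, and no chain condition or tilting object is assumed. Over an algebraically closed field it follows that every such category is derived equivalent to the nilpotent representations of a quiver or to the coherent sheaves on a weighted projective curve. Over a finite field we deduce that such a category can realize a quantum loop algebra only if it is tame or derived equivalent to a weighted curve. No realization exists when the symmetrized Cartan matrix has two negative eigenvalues.
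\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Two families of hereditary categories underlie the Hall algebra approach to quantum groups. Representations of valued quivers give quantum Kac-Moody algebras \cite{Rin90,Gr95}. Coherent sheaves on weighted projective lines give quantum loop algebras of star-shaped graphs \cite{Ka97,Sch04,DJX12,BS13}. Building on Bridgeland's construction \cite{Br13}, Lu and Peng \cite{LP21} attached a semi-derived Ringel-Hall algebra $\SDH(\ca)$ to an arbitrary finitary hereditary category $\ca$. Lu and Ruan \cite{LR26} used it to reach the twisted quantum loop algebras of valued star-shaped graphs, and they asked for a Hall algebra realization of general quantum loop algebras. Arbitrary graphs are accessible to $K$-theoretic Hall algebras (see \cite{Ne22}), but those are not defined by counting extensions.

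To treat a new graph one needs a new hereditary category, so the question is which hereditary categories exist. There are three main classification theorems. Happel \cite{Ha01} classified the categories with a tilting object; see \cite{HR02} for arbitrary fields. Reiten and Van den Bergh \cite{RV02} classified the noetherian ones with Serre duality. Van Roosmalen \cite{vR16} classified those with Serre duality whose Euler form has finite rank.

A tilting object also forces Serre duality, so all three theorems depend on it. Hall algebras do not require Serre duality, and it fails already for nilpotent representations of the quiver with one vertex and two loops. Without it, structure theorems are known for thick subcategories on a given curve, by Elagin--Lunts \cite{EL21} and Elagin \cite{El24}. In that setting the ambient curve supplies a rank function.

\subsection{Goal}

The goal of this paper is to remove Serre duality from the classification. We keep only the assumption that the Euler form has finite rank, which holds whenever the Grothendieck group is the root lattice of a Kac-Moody algebra or of its loop algebra. We then use the result to determine which categories can realize a quantum loop algebra.

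\subsection{Main results}

Let $\bfk$ be a field. A \emph{hereditary category} is an essentially small abelian $\bfk$-linear category with finite-dimensional $\Hom$ and $\Ext^1$ spaces and with $\Ext^2=0$. It has \emph{finite rank} if its Euler form does. It is a \emph{length category} if all objects have finite length. We write $D=\Hom_\bfk(-,\bfk)$.

\begin{mainthm}\label{thm:A}
Let $\ca$ be a connected hereditary category of finite rank over any field, and suppose that $\ca$ is not a length category. Then:
\begin{enumerate}
\item $\ca$ has Serre duality: there are an autoequivalence $\tau$ of $\ca$ and natural isomorphisms $\Ext^1(X,Y)\cong D\Hom(Y,\tau X)$;
\item every proper Serre subcategory of $\ca$ is a length category.
\end{enumerate}
\end{mainthm}

Finite rank cannot be dropped, as the category of finitely generated graded $\bfk[t]$-modules shows. Together with \cite{vR16}, Theorem \ref{thm:A} gives a classification.

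\begin{maincor}\label{cor:B}
Let $\bfk$ be algebraically closed. Every connected hereditary category of finite rank is derived equivalent either to the category of finite-dimensional nilpotent representations of a (possibly infinite) quiver, or to the category of coherent sheaves on a smooth projective curve with finitely many weighted points.
\end{maincor}

Hall algebras need finite fields, where \cite{vR16} does not apply. Following \cite{LeR06,Ku16}, we call a hereditary category a \emph{weighted curve} if it is connected and noetherian, is not a length category, has Serre duality as above, and all $\tau$-orbits of simple objects are finite. Over a perfect field these are the categories of coherent modules over hereditary orders on regular projective curves \cite{RV02,Ku16}. They include the weighted projective lines of \cite{GL87,LR26}. Let $(-,-)$ denote the symmetrized Euler form.

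\begin{mainthm}\label{thm:C}
Let $\ca$ be a connected hereditary category of finite rank over any field, not a length category. Suppose that $\ca$ has a simple object, or a nonzero object $E$ with $(E,-)=0$. Then $\ca$ is derived equivalent to a weighted curve, and $(-,-)$ has at most one negative eigenvalue. If $\ca$ is noetherian, then it is itself a weighted curve.
\end{mainthm}

Now let $\bfk=\mathbb F_q$ and $\sqq=\sqrt q$, and let $\fg$ be a symmetrizable Kac-Moody algebra. By a \emph{realization} of a twisted or untwisted quantum loop algebra $\tU_\sqq(L\fg)$ on $\ca$ we mean a graded homomorphism to $\SDH(\ca)$ which treats the Cartan generators as in \cite[Theorem 7.1]{LR26}; see Definition \ref{def:real}. It need not be injective or surjective.

\begin{mainthm}\label{thm:D}
Suppose that $\tU_\sqq(L\fg)$ has a realization on a connected hereditary category $\ca$ of finite rank. Then either $\ca$ is a length category with finitely many simple objects and positive semidefinite form $(-,-)$, or $\ca$ is derived equivalent to a weighted curve. In both cases the symmetrized Cartan matrix of $\fg$ has at most one negative eigenvalue.
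\end{mainthm}

Thus, for arbitrary Dynkin diagrams, the question of \cite{LR26} has a negative answer in this framework. It is negative already for trees (Example \ref{ex:tree}).

The proof of Theorem \ref{thm:A} starts from an infinite chain of subobjects. Their classes escape to infinity, and pairing with a limiting direction gives a non-negative additive function with real, possibly irrational, values. This function is a substitute for an ample line bundle. We use it to prove a representability theorem, by maximizing an Euler characteristic over subobjects. Serre duality is then the representability of $D\Ext^1(X,-)$. Deducing duality from representability is the method of Bondal--Kapranov \cite{BK90} and Bondal--Van den Bergh \cite{BV03}. The maximization is modelled on the construction of Harder--Narasimhan filtrations, and the treatment of simple objects in \S\ref{sec:curves} on \cite{RV02,LeR06}.

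\subsection{Perspectives}

Two questions are left open. Over a field which is not algebraically closed, we prove Serre duality in general but identify the category only under the hypotheses of Theorem \ref{thm:C}. We expect the remaining categories to be derived equivalent to wild hereditary algebras. Also, the condition on $\fg$ in Theorem \ref{thm:D} is necessary, and we do not claim that it is sufficient. It would be interesting to know which diagrams other than stars can occur inside the Hall algebra of a weighted curve.

\subsection{Organization}

Rank functions are constructed in \S\ref{sec:rank}. In \S\ref{sec:complete} we introduce complete categories and give a criterion for completeness, which is verified in the essential case in \S\ref{sec:simple}. Theorem \ref{thm:A} and Corollary \ref{cor:B} are proved in \S\ref{sec:proof}, Theorem \ref{thm:C} in \S\ref{sec:curves}, and Theorem \ref{thm:D} in \S\ref{sec:hall}.

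\section{Hereditary categories and rank functions}\label{sec:rank}

In this section, we shall attach additive functions to infinite chains of subobjects.

\subsection{Euler forms}

Let $\ca$ be a hereditary category. It is Krull--Schmidt, and it is the direct sum of its connected blocks. The opposite category $\ca^\op$ is hereditary. So is every exact abelian subcategory closed under extensions, in particular every Serre subcategory, and its Euler form is the restriction of that of $\ca$. We write $\Ext^*=\Hom\oplus\Ext^1$ and
\begin{gather*}
h(X,Y)=\dim\Hom(X,Y),\qquad e(X,Y)=\dim\Ext^1(X,Y),\\
\langle X,Y\rangle=h(X,Y)-e(X,Y),\qquad (X,Y)=\langle X,Y\rangle+\langle Y,X\rangle .
\end{gather*}
Since $\Ext^2=0$, an exact sequence $0\to X'\to X\to X''\to0$ gives, for every $Z$,
\begin{equation}\label{eq:mono}
\begin{aligned}
h(Z,X')&\le h(Z,X),&\qquad e(X',Z)&\le e(X,Z),\\
h(X'',Z)&\le h(X,Z),& e(Z,X'')&\le e(Z,X).
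\end{aligned}
\end{equation}

Let $N=N(\ca)$ be the quotient of $K_0(\ca)$ by the subgroup of all $x$ with $\langle x,-\rangle=\langle-,x\rangle=0$, and let $\wh X\in N$ be the class of $X$. The \emph{rank} of $\ca$ is $\dim_\Q N\otimes\Q$. It is finite exactly when the Euler form has finite rank, and we assume this from now on. Pairing on both sides with a $\Q$-basis embeds $N$ in a lattice, so $N$ is a lattice. We fix a norm on $N_\R=N\otimes\R$.

A \emph{rank function} is a nonzero linear form on $N_\R$ which is non-negative on all objects. The objects on which it vanishes form a Serre subcategory. This subcategory has smaller rank, because its classes span a proper subspace.

\subsection{Infinite chains}

\begin{lemma}\label{lem:growth}
Let $Z=X_0\supsetneq X_1\supsetneq\cdots$ and $C_n=Z/X_n$. If $\langle C_m,C_n\rangle=0$ for all $m,n$, then $\langle Z,C_n\rangle\to\infty$.
\end{lemma}

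\begin{proof}
By \eqref{eq:mono},
\[
h(C_n,C_n)=e(C_n,C_n)\le e(C_n,C_{n+1})=h(C_n,C_{n+1})<h(C_{n+1},C_{n+1}).
\]
The last inequality is strict because the identity of $C_{n+1}$ does not factor through $C_n$. Hence $\langle Z,C_n\rangle\ge h(C_n,C_n)-e(Z,Z)$ tends to infinity.
\end{proof}

\begin{lemma}\label{lem:escape}
Along any infinite strictly monotone chain $(X_n)$ of subobjects of an object, $|\wh X_n|\to\infty$.
\end{lemma}

\begin{proof}
Otherwise $\wh X_n$ is constant along a subsequence. For a descending chain the quotients then have class zero, contrary to Lemma \ref{lem:growth}. For an ascending chain we pass to $\ca^\op$.
\end{proof}

\subsection{Rank functions}

An \emph{unbounded family} is a sequence of subobjects $X_n$ of one object $X$ such that $|\wh X_n|\to\infty$ and $\wh X_n/|\wh X_n|$ converges to some $\xi\in N_\R$. By Lemma \ref{lem:escape}, every infinite chain contains such a family. We put
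\[
\rho^+=\langle\xi,-\rangle,\qquad \rho^-=-\langle-,\xi\rangle .
\]
The quotients $X/X_n$ form an unbounded family in $\ca^\op$, for which $\rho^+$ and $\rho^-$ are interchanged.

\begin{lemma}\label{lem:rho}
For every object $Z$,
\begin{equation}\label{eq:rho}
\rho^+(Z)=\lim_n\frac{h(X_n,Z)}{|\wh X_n|},\qquad
\rho^-(Z)=\lim_n\frac{e(Z,X_n)}{|\wh X_n|}.
\end{equation}
Both forms are non-negative and vanish on objects of finite length. At least one of them is a rank function.
\end{lemma}

\begin{proof}
The numbers $e(X_n,Z)$ and $h(Z,X_n)$ are bounded by \eqref{eq:mono}, which gives \eqref{eq:rho}. Since $\xi\neq0$ in $N_\R$, the two forms are not both zero.

Let $S$ be simple. Then $X_n$ maps onto a direct sum of $h(X_n,S)/h(S,S)$ copies of $S$. Hence
\[
\rho^+(X)\ge\rho^+(X_n)\ge \frac{h(X_n,S)}{h(S,S)}\,\rho^+(S).
\]
If $\rho^+(S)>0$, the right side is unbounded by \eqref{eq:rho}. So $\rho^+(S)=0$, and dually $\rho^-(S)=0$.
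\end{proof}

\section{Complete categories}\label{sec:complete}

In this section, we shall study an abelian analogue of the saturated categories of \cite{BK90}.

\subsection{Ind-objects}

Let $\Ind\ca$ be the category of left exact $\bfk$-linear functors from $\ca^\op$ to vector spaces. We use the following standard facts; see \cite[Chapters 8 and 15]{KS06}. The category $\Ind\ca$ is abelian with exact filtered colimits. It contains $\ca$ as an exact abelian subcategory closed under extensions, and each of its objects is a filtered colimit of objects of $\ca$. For $Z\in\ca$, the functors $\Ext^i(Z,-)$ commute with filtered colimits and extend those of $\ca$. In particular $\Ext^2(Z,-)=0$.

\begin{definition}
An object $T\in\Ind\ca$ is \emph{locally finite} if $\Ext^*(Z,T)$ is finite-dimensional for all $Z\in\ca$. The category $\ca$ is \emph{right complete} if every locally finite object lies in $\ca$. It is \emph{complete} if $\ca$ and $\ca^\op$ are both right complete.
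\end{definition}

\begin{lemma}\label{lem:delta}
Let $(F,F^1)$ be a contravariant $\delta$-functor on $\ca$ with finite-dimensional values and with $F$ left exact, and let $T\in\Ind\ca$ be given by $F$. The connecting maps induce injections $\Ext^1(Z,T)\to F^1(Z)$. In particular, $T$ is locally finite.
\end{lemma}

\begin{proof}
An element of $\Ext^1(Z,T)$ is represented by an extension $0\to Y\to M\to Z\to0$ in $\ca$ and an element $y\in F(Y)=\Hom(Y,T)$. We send it to $\partial y\in F^1(Z)$. If $\partial y=0$, then $y$ extends to $M$, so the push-out along $y$ splits.
\end{proof}

For $X\in\ca$, the lemma applies to $F=D\Ext^1(X,-)$ and $F^1=D\Hom(X,-)$. We obtain a locally finite object $\tau X\in\Ind\ca$ with
\begin{equation}\label{eq:tau}
\Hom(Z,\tau X)=D\Ext^1(X,Z),\qquad \Ext^1(Z,\tau X)\hookrightarrow D\Hom(X,Z).
\end{equation}
It also applies to an exact functor, with $F^1=0$. Thus in a right complete category every exact contravariant functor with finite-dimensional values is represented by an injective object.

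\subsection{A criterion for completeness}

\begin{proposition}\label{prop:criterion}
Suppose that $\ca$ has an unbounded family $X_n\subset X$ for which $\rho^+$ is positive on all objects of infinite length. Let $\ca'\subset\ca$ be a full subcategory closed under finite direct sums and quotients, and assume:
\begin{enumerate}
\item[(a)] $\ca$ is the smallest full subcategory which contains $\ca'$ and contains the third term of a short exact sequence whenever it contains two;
\item[(b)] $\langle Z,A\rangle>0$ whenever $Z\in\ca$ has infinite length and $A\in\ca'$ is nonzero of finite length;
\item[(c)] $\langle-,Y\rangle\neq0$ for every indecomposable $Y\in\ca$.
\end{enumerate}
Then $\ca$ is right complete.
\end{proposition}

\begin{proof}
\emph{Step 1. For every $G\in\ca'$ there is $G'\in\ca$ with $\langle G',A\rangle>0$ for all nonzero quotients $A$ of $G$.}

Choose $Z=Z_1\oplus\dots\oplus Z_s$ of infinite length such that the $\wh Z_i$ span $N_\R$. For a quotient $A$ of $G$, \eqref{eq:mono} gives
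\[
\langle Z_i,A\rangle\ge-e(Z_i,G),\qquad \langle X_n,A\rangle\ge-e(X,G).
\]
Fix an integer $m>e(X,G)$ and put $G'=Z^{\oplus m}\oplus X_n$. If $\langle Z,A\rangle\ge1$, then $\langle G',A\rangle>0$ for every $n$.

Consider the nonzero quotients $A$ with $\langle Z,A\rangle\le0$. The integers $\langle Z_i,A\rangle$ are bounded below and have non-positive sum, so only finitely many linear forms $\langle-,A\rangle$ occur. By (b) each such $A$ has infinite length. Hence $\rho^+(A)>0$ and $\langle X_n,A\rangle\to\infty$. So one large $n$ works for all of them.

\smallskip
Call a locally finite $T$ \emph{good} if every morphism from an object of $\ca$ to $T$ has its image in $\ca$. A good object is the directed union of its subobjects $Y\in\ca$, and each $T/Y$ is again good.

\smallskip
\emph{Step 2. If $T$ is good and $G\in\ca'$, then $\Ext^*(G,T/Y)=0$ for some subobject $Y\in\ca$ of $T$.}

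As $\Ext^1(G,T)$ is finite-dimensional, there is a subobject $Y_0\in\ca$ such that $\Ext^1(G,Y_0)\to\Ext^1(G,T)$ is onto. Then $\Ext^1(G,T/Y)=0$ for all $Y\supset Y_0$. Take $G'$ from Step 1. The integer $\langle G',Y\rangle$ is at most $h(G',T)$, so we may choose $Y\in\ca$ with $Y_0\subset Y\subset T$ which maximizes it. A nonzero map $G\to T/Y$ would have an image $Y'/Y\in\ca$ with $\langle G',Y'/Y\rangle>0$, contrary to maximality.

\smallskip
\emph{Step 3. Every good object $T$ lies in $\ca$.}

By (a), there is $G_0\in\ca'$ whose direct summands have classes spanning $N_\R$. By Step 2, there is $Y$ such that $J=T/Y$ satisfies $\Ext^*(G_0,J)=0$. For any $G\in\ca'$, Step 2 gives a subobject $Y'\in\ca$ of $J$ with $\Ext^*(G_0\oplus G,J/Y')=0$. Then $\Ext^*(G_0,Y')=0$, and $Y'=0$ by (c). Thus $\Ext^*(G,J)=0$ for all $G\in\ca'$. By (a) this holds for all $G\in\ca$, so $J=0$.

\smallskip
\emph{Step 4. Every locally finite object $T$ is good.}

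Let $Z\in\ca$, and let $Z\to T$ have kernel $K$ and image $I$. The spaces $\Hom(-,K)$ and $\Hom(-,I)$ are finite-dimensional on $\ca$, so the long exact sequence shows that $K$ is locally finite. Being a subobject of $Z\in\ca$, it is good. By Step 3, $K\in\ca$, and therefore $I\in\ca$.
\end{proof}

\subsection{Complete Serre subcategories}

\begin{proposition}\label{prop:factor}
Let $\cb$ be a complete Serre subcategory of $\ca$ which is not a length category. Then $\cb$ contains a nonzero direct factor $\ck$ of $\ca$ which is complete and has no nonzero projective or injective objects.
\end{proposition}

\begin{proof}
We first work inside $\cb$. For a projective $P$, the functor $D\Hom(P,-)$ is represented by an injective, and dually. Hence
\[
\ck=\{Z\mid \Hom(P,Z)=0\text{ for all projective }P\}=\{Z\mid\Hom(Z,I)=0\text{ for all injective }I\}.
\]
This is a Serre subcategory. The forms $h(P,-)=\langle P,-\rangle$ span a finite-dimensional space, so a single projective $P_0$ defines $\ck$.

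Let $\cq$ consist of the objects of finite length with no composition factor in $\ck$. Subobjects of projectives are projective, so the additive function $h(P_0,-)$ is positive on every nonzero subquotient of a projective. Thus projectives lie in $\cq$, and dually so do injectives. A simple object of $\cq$ is a quotient of a projective and a subobject of an injective. It therefore has a projective and an injective resolution, and $\Ext^*(\cq,\ck)=\Ext^*(\ck,\cq)=0$. For any $Z\in\cb$, the map $\Hom(P_0,Z)\otimes P_0\to Z$ has image in $\cq$ and cokernel in $\ck$. Hence $\cb=\cq\times\ck$. It follows that $\ck$ is nonzero and complete, with no nonzero projectives or injectives. In particular, every exact functor from $\ck$ to finite-dimensional vector spaces, of either variance, is zero.

Now let $Z\in\ca$. If $\Hom(\ck,Z)=0$, then $\Ext^1(-,Z)$ is exact on $\ck$, so
\begin{equation}\label{eq:auto}
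\Hom(\ck,Z)=0\quad\Longrightarrow\quad\Ext^*(\ck,Z)=0 .
\end{equation}
For general $Z$, Lemma \ref{lem:delta} shows that $\Hom(-,Z)|_\ck$ is represented by a map $Z_\ck\to Z$ with $Z_\ck\in\ck$. As $\ck$ is a Serre subcategory, this map is injective and its cokernel $Z'$ satisfies $\Hom(\ck,Z')=0$. So $\Ext^*(\ck,Z')=0$.

Dually, $Z'$ has a subobject $Z''$ with $Z'/Z''\in\ck$ and $\Ext^*(Z'',\ck)=0$. By \eqref{eq:auto} applied to $Z''$, the quotient $Z'/Z''$ is a direct summand of $Z'$, hence zero. Thus $Z'$ is orthogonal to $\ck$ on both sides and $Z=Z_\ck\oplus Z'$. So $\ck$ is a direct factor of $\ca$.
\end{proof}

\begin{proposition}\label{prop:serre}
If $\ca$ is complete and has no nonzero projective or injective objects, then $\ca$ has Serre duality.
\end{proposition}

\begin{proof}
Let $X\in\ca$. Then $\tau X\in\ca$. The two maps in \eqref{eq:tau} form an injective morphism between six-term exact sequences in the variable $Z$. So the cokernel of the second map is an exact functor of $Z$, and it vanishes.

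Every object of $D^b(\ca)$ is a direct sum of shifts of objects of $\ca$. Hence the canonical element of $D\Ext^1(X,\tau X)$ gives an isomorphism $\Hom(-,\tau X[1])\cong D\Hom(X,-)$ on $D^b(\ca)$. Dually, $D\Hom(-,X)$ is represented by an object of $\ca[-1]$. By \cite[\S I.1]{RV02}, $D^b(\ca)$ has a Serre functor $\tau[1]$, and $\tau$ restricts to an autoequivalence of $\ca$.
\end{proof}

\subsection{Exceptional simple objects}

Let $S$ be simple with $\Ext^1(S,S)=0$, and let $S^\perp=\{Z\mid\Ext^*(S,Z)=0\}$. Dividing $Z$ by the trace of $S$ and then taking the universal extension gives a functorial exact sequence
\begin{equation}\label{eq:L}
0\to\Hom(S,Z)\otimes S\to Z\to LZ\to\Ext^1(S,Z)\otimes S\to0,\qquad LZ\in S^\perp,
\end{equation}
with tensor products over $\End S$. The functor $L$ identifies $\ca/\add S$ with $S^\perp$; see \cite{GL91}. This is an exact abelian subcategory closed under extensions. Its rank is smaller than that of $\ca$, as $\langle S,-\rangle$ vanishes on it.

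\begin{lemma}\label{lem:exc}
If $\ca/\add S$ is a length category, so is $\ca$. If $\ca/\add S$ is complete, so is $\ca$.
\end{lemma}

\begin{proof}
Let $Z$ become simple in the quotient. After removing finitely many copies of $S$ at the top and at the bottom, $Z$ has no subobject or quotient isomorphic to $S$, and then it is simple. This proves the first assertion.

Let $T=\varinjlim Y_i$ be locally finite, and put $T'=\varinjlim LY_i$. By \eqref{eq:L}, the kernel and cokernel of $T\to T'$ are finite direct sums of copies of $S$. So $T'$ is a locally finite object of $\Ind S^\perp$. Hence $T'\in S^\perp$ and $T\in\ca$. The same argument applies to $\ca^\op$.
\end{proof}

\section{Categories without exceptional simple objects}\label{sec:simple}

In this section, we shall assume that $\ca$ is connected of finite rank, is not a length category, and satisfies the following self-dual conditions.
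\begin{enumerate}
\item[(P)] Every rank function is positive on all objects of infinite length.
\item[(E)] $\Ext^1(S,S)\neq0$ for every simple object $S$.
\end{enumerate}

\begin{theorem}\label{thm:core}
Under these assumptions, $\ca$ is complete.
\end{theorem}

\subsection{Chains with simple factors}

By (E), we have $\langle S,S'\rangle\le0$ for all simple $S,S'$, equal or not. We call a simple object $S$ \emph{upper} if $\langle Z,S\rangle>0$ for some $Z$.

\begin{lemma}\label{lem:upper}
\begin{enumerate}
\item If $S$ is simple and $\langle Z,S\rangle>0$, then $Z$ has an infinite chain $Z=X_0\supset X_1\supset\cdots$ with all factors isomorphic to $S$. The forms $\langle-,S\rangle$ and $-\langle S,-\rangle$ are non-negative and vanish on objects of finite length.
\item If $Z=X_0\supset X_1\supset\cdots$ is an infinite chain with simple factors $S_n=X_{n-1}/X_n$, then $\langle Z,S_n\rangle>0$ for some $n$.
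\end{enumerate}
\end{lemma}

\begin{proof}
(1) Once $X_n$ is constructed, $\langle X_n,S\rangle=\langle Z,S\rangle-n\langle S,S\rangle>0$, so $X_n$ maps onto $S$. The chain is an unbounded family with $\xi$ a positive multiple of $-\wh S$. Now apply Lemma \ref{lem:rho}.

(2) For a simple $S$, the partial sums of $\sum_n\langle S,S_n\rangle$ are at least $-e(S,Z)$, and all terms are non-positive integers. So almost all terms vanish. The classes of simple objects span a finite-dimensional space. Hence there is $n_0$ such that $\langle S,S_n\rangle=0$ for all simple $S$ and all $n>n_0$. Lemma \ref{lem:growth}, applied to $X_{n_0}$, gives $n>n_0$ with $\langle X_{n_0},S_n\rangle>0$. Finally $\langle Z,S_n\rangle=\langle X_{n_0},S_n\rangle$.
\end{proof}

\subsection{Duality for simple objects}

\begin{lemma}\label{lem:H}
Let $S$ be simple. Then $h(Z,S)\le e(S,Z)$ and $h(S,Z)\le e(Z,S)$ for all $Z$. Moreover, there is an exact contravariant functor $H$ on $\ca$ with $\dim H(Z)=-(S,Z)$.
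\end{lemma}

\begin{proof}
Choose $0\neq t\in D\Ext^1(S,S)$. A nonzero $f\colon Z\to S$ is an epimorphism, so $f_*\colon\Ext^1(S,Z)\to\Ext^1(S,S)$ is onto. Hence $f\mapsto t\circ f_*$ embeds $\Hom(Z,S)$ in $D\Ext^1(S,Z)$. Dually, $t$ embeds $\Hom(S,Z)$ in $D\Ext^1(Z,S)$.

The first embedding says that $t\colon S\to\tau S$ is a monomorphism in $\Ind\ca$. Put $H=\Hom(-,\tau S/S)$. The composite
\[
\Ext^1(Z,S)\to\Ext^1(Z,\tau S)\hookrightarrow D\Hom(S,Z)
\]
is, up to sign, the transpose of the second embedding, so it is onto. We obtain an exact sequence
\[
0\to\Hom(Z,S)\to D\Ext^1(S,Z)\to H(Z)\to\Ext^1(Z,S)\to D\Hom(S,Z)\to0 .
\]
Thus $\dim H(Z)=-(S,Z)$. A left exact functor with additive dimension is exact.
\end{proof}

\begin{proposition}\label{prop:radical}
For every simple $S$ and every $Z$,
\begin{equation}\label{eq:simpledual}
h(Z,S)=e(S,Z),\qquad h(S,Z)=e(Z,S).
\end{equation}
\end{proposition}

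\begin{proof}
By Lemma \ref{lem:H}, it suffices to show that $\theta=-(S,-)$ is zero. Suppose not. Then $\theta=\dim H$ is an integer-valued rank function. By (P), it is positive on objects of infinite length.

We first claim that some object has an infinite chain with simple factors, descending from the top or ascending from zero. Otherwise, take $Z$ of infinite length with $\theta(Z)$ minimal. After removing finitely many simple factors, we may assume that $Z$ has no simple quotient and no simple subobject. For $Z'\subset Z$, one of $Z'$ and $Z/Z'$ has infinite length. By minimality $\theta$ vanishes on the other, which therefore has finite length and is zero. So $Z$ is simple, a contradiction.

Passing to $\ca^\op$ if necessary, we may assume that the chain is descending. By Lemma \ref{lem:upper}, there are an object $Z$, a simple object $U$ with $\langle Z,U\rangle>0$, and a chain $Z=X_0\supset X_1\supset\cdots$ with all factors $U$. Lemma \ref{lem:H} gives $-\langle U,Z\rangle\ge\langle Z,U\rangle>0$, so
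\begin{equation}\label{eq:many}
h(X_n,Z)\ge\langle Z,Z\rangle-n\langle U,Z\rangle\longrightarrow\infty .
\end{equation}
We shall show that $h(X_n,Z)$ is bounded.

The target of the map $\Hom(X_n,Z)\to\Hom(HZ,HX_n)$ has dimension at most $\theta(Z)^2$. If $f$ is in its kernel, then $H$ vanishes on the image $A$ of $f$, so $A$ has finite length. By Lemma \ref{lem:upper}(1), $U$ has no extensions with other simple objects in either direction. Hence $A=A_U\oplus A'$, where $A_U$ is filtered by $U$ and $\Ext^*(U,A')=0$. The component $X_n\to A'$ of $f$ extends to $Z$, so it is the restriction of an endomorphism of $Z$.

A subobject of $Z$ filtered by $m$ copies of $U$ satisfies $m\langle Z,U\rangle\le h(Z,Z)$. So there is a largest such subobject $Z_U$, and $A_U\subset Z_U$. Since $\langle U,Z_U\rangle=0$,
\[
h(X_n,Z_U)=\langle Z,Z_U\rangle+e(X_n,Z_U)\le\langle Z,Z_U\rangle+e(Z,Z_U)=h(Z,Z_U).
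\]
Altogether $h(X_n,Z)\le\theta(Z)^2+h(Z,Z)+h(Z,Z_U)$, which contradicts \eqref{eq:many}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:core}}

\underline{Case 1: $\ca$ has no simple object.} Choose an unbounded family. Passing to $\ca^\op$ if necessary, we may assume $\rho^+\ne0$. By (P), $\rho^+$ is positive on all nonzero objects. Proposition \ref{prop:criterion}, with $\ca'=\ca$, shows that $\ca$ is right complete.

In particular $\tau Z\in\ca$ for all $Z$, and $\rho^-(Z)=\rho^+(\tau Z)$ by \eqref{eq:rho} and \eqref{eq:tau}. If $\rho^-$ were zero, then $\tau=0$. All extensions would split, and $\ca$ would be a length category. So $\rho^-\neq0$, and the same argument shows that $\ca^\op$ is right complete.

\smallskip
\underline{Case 2: $\ca$ has a simple object.} The situation is self-dual, so it suffices to prove right completeness. By \eqref{eq:simpledual}, distinct simple objects have no extensions, and $\langle S,-\rangle=-\langle-,S\rangle$ vanishes on objects of finite length.

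Let $\cl$ consist of the objects of finite length with no upper composition factor, and let $\ca'=\{G\mid\Hom(G,\cl)=0\}$. By Lemma \ref{lem:upper}(2), every $Z$ has a subobject $Z'\in\ca'$ with $Z/Z'\in\cl$. By \eqref{eq:simpledual}, $\Ext^1(\cl,\ca')=0$, so $Z\cong Z'\oplus Z/Z'$.

No simple object $S$ has class zero. Indeed, such an $S$ would lie in $\cl$. For $G\in\ca'$ we would have $e(G,S)=h(G,S)=0$, and then $\Ext^*(S,G)=0$ by \eqref{eq:simpledual}. The objects filtered by $S$ would form a direct factor of $\ca$. This is impossible, since $\ca$ is connected and is not a length category.

Thus for any simple $S$ there is $Z$ with $\langle Z,S\rangle>0$ or $\langle S,Z\rangle>0$. Lemma \ref{lem:upper}(1) or its dual gives an unbounded family with $\xi$ proportional to $\wh S$. For this family $\rho^+=\rho^-\ne0$, and by (P) this form is positive on objects of infinite length. We now check the conditions of Proposition \ref{prop:criterion}.

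(a) If $S\in\cl$ is simple, then $\langle S,G\rangle>0$ for some $G\in\ca'$. So $S$ is the kernel of a map $G\to G/S$ between objects of $\ca'$. Every object is a direct sum of objects of $\ca'$ and $\cl$, and (a) follows.

(b) If $A\in\ca'$ has finite length, then each composition factor $U$ of $A$ is a quotient of $A$, so it is upper. The form $\langle-,U\rangle$ is a rank function, and we apply (P).

(c) If $Y$ has infinite length, then $\rho^+(Y)>0$. If $Y$ is indecomposable of finite length, then $\wh Y$ is a positive multiple of the class of a simple object $S$, and $\langle-,S\rangle\neq0$.

Hence $\ca$ is right complete. \qed

\section{Serre duality and the classification}\label{sec:proof}

In this section, we shall remove the assumptions (P) and (E) by induction on the rank.

\begin{proposition}\label{prop:exist}
A hereditary category $\ca$ of finite rank which is not a length category has a complete Serre subcategory which is not a length category.
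\end{proposition}

\begin{proof}
The rank is positive by Lemma \ref{lem:escape}. Passing to a block, we may assume that $\ca$ is connected.

If some rank function vanishes on an object of infinite length, we apply the induction hypothesis to the Serre subcategory on which it vanishes. So we may assume (P).

Suppose that $S$ is simple with $\Ext^1(S,S)=0$. By Lemma \ref{lem:exc}, $\ca/\add S$ is not a length category. By induction it has a complete Serre subcategory which is not a length category. The preimage $\cb\subset\ca$ of this subcategory is a Serre subcategory which is not a length category. It is complete by Lemma \ref{lem:exc}, applied to $\cb$.

In the remaining case (E) holds, and $\ca$ is complete by Theorem \ref{thm:core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\cb$ be a Serre subcategory of $\ca$ which is not a length category, for instance $\cb=\ca$. By Propositions \ref{prop:exist} and \ref{prop:factor}, $\cb$ contains a nonzero direct factor $\ck$ of $\ca$ which is complete and has no nonzero projectives or injectives. Since $\ca$ is connected, $\ck=\cb=\ca$. This proves (2), and (1) follows from Proposition \ref{prop:serre}.
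\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Over an algebraically closed field, a hereditary length category is equivalent to the category of finite-dimensional nilpotent representations of its Ext-quiver \cite{Ga73,Ch02}. Any other connected hereditary category of finite rank has Serre duality by Theorem \ref{thm:A}.

The main theorem of \cite{vR16} states that a connected hereditary category with Serre duality, whose numerical Grothendieck group is free of finite rank, is derived equivalent to one of the following: a tube, the representations of a finite acyclic quiver, or the coherent modules over a hereditary order on a smooth projective curve. The first two are categories of nilpotent representations. The third is the category of coherent sheaves on the curve, weighted at the points where the order is not maximal.
\end{proof}

\section{Weighted curves over an arbitrary field}\label{sec:curves}

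In this section, we shall prove Theorem \ref{thm:C}. By Theorem \ref{thm:A}(2), condition (P) holds in every connected hereditary category of finite rank which is not a length category.

We use tilting in the following form; see \cite{HRS96} and \cite[\S II.3]{RV02}. If $(\ct,\cf)$ is a torsion pair with $\Ext^1(\cf,\ct)=0$, then the objects $T\oplus F[1]$, with $T\in\ct$ and $F\in\cf$, form a hereditary category with the same bounded derived category. Under Serre duality, every torsion pair with $\tau\ct=\ct$ satisfies $\Ext^1(\cf,\ct)=0$, and $\tau$ preserves the tilted category.

\subsection{Simple objects under Serre duality}

Let $\ca$ have finite rank and Serre duality. For simple objects, $e(S,S')=h(S',\tau S)$. A finite set of simple objects containing no complete $\tau$-orbit therefore has an invertible triangular Euler matrix, in a suitable order. As the rank is finite, all orbits are finite and almost all have one element.

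Let $m$ be a common period, and write $\overline Z=\bigoplus_{j=0}^{m-1}\tau^jZ$. For a simple object $S$, put
\[
r_S(Z)=\langle Z,\overline S\rangle=\langle\overline Z,S\rangle=-\langle\overline S,Z\rangle .
\]
This form depends only on the orbit of $S$, and it vanishes on objects of finite length.

\begin{lemma}\label{lem:tubes}
\begin{enumerate}
\item If $r_S(Z)>0$, then $Z$ has an infinite chain $Z=X_0\supset X_1\supset\cdots$ with factors in the orbit of $S$. We have $\langle X_n,Z'\rangle=\frac nm r_S(Z')+O(1)$ for every $Z'$, and $r_S\ge0$.
\item There is no infinite descending chain whose factors are simple objects $S$ with $r_S\le0$. There is no infinite ascending chain of subobjects of an object whose factors are simple objects $S$ with $r_S\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $r_S(X_n)=r_S(Z)>0$, we have $\Hom(X_n,\overline S)\neq0$, and the chain can be continued. Let $c_{S'}$ be the multiplicity of $S'$ in $Z/X_n$. For $S'$ in the orbit,
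\[
h(S,S)\,(c_{S'}-c_{\tau S'})=\langle S',Z/X_n\rangle\ge-e(S',Z).
\]
The orbit is a cycle, so these differences are bounded. Thus the class of $Z/X_n$ is $\frac nm$ times that of $\overline S$, up to a bounded error. This gives the formula. As $\langle X_n,Z'\rangle\ge-e(Z,Z')$, it also gives $r_S\ge0$.

(2) Consider such a descending chain, and let $C_n=X_0/X_n$. For any $Y$, the numbers $\langle\tau^jY,C_n\rangle$ with $0\le j<m$ are bounded below and have non-positive sum. So $\langle Y,C_n\rangle$ is bounded, and by Serre duality so is $\langle C_n,Y\rangle$. This contradicts Lemma \ref{lem:escape}. The second statement is dual.
\end{proof}

\begin{proposition}\label{prop:curve}
Let $\ca$ be connected of finite rank and not a length category. If $\ca$ has a simple object, then it is derived equivalent to a weighted curve, and $(-,-)$ has at most one negative eigenvalue.
\end{proposition}

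\begin{proof}
By Theorem \ref{thm:A}, $\ca$ has Serre duality. By Lemma \ref{lem:tubes}(1), each $r_S$ has constant sign. Let $\cl$ consist of the objects of finite length whose composition factors satisfy $r_S\le0$, and let $\ca'=\{G\mid\Hom(G,\cl)=0\}$. By Lemma \ref{lem:tubes}(2), $(\ca',\cl)$ is a torsion pair. It is $\tau$-stable, so it splits.

If $r_S=0$, then $\Ext^*(\ca',\overline S)=0$, and also $\Ext^*(\overline S,\ca')=0$ by Serre duality. The orbit of $S$ would then generate a direct factor of $\ca$, which is impossible. So by (P), each $r_S$ is nonzero on all objects of infinite length.

Let $\ch$ be the tilted category formed by $\ca'$ and $\cl[1]$. Fix a simple object $S_0$ of $\ca$, and choose the sign so that $r=\pm r_{S_0}$ is non-negative on $\ca$. Then $r\geq0$ on $\ch$. Its zero set $\ch_0$ is the product of $\cl[1]$ and the category of finite length objects of $\ca$ lying in $\ca'$. This is a length category. A shift changes the sign of $r_S$. Hence for every simple $S$ in $\ch_0$, the form $r_S$ is positive on all objects of $\ch$ outside $\ch_0$. By Lemma \ref{lem:tubes}(1), these objects have infinite length.

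Along an ascending chain of subobjects in $\ch$, the integer $r$ becomes constant, so the factors eventually lie in $\ch_0$. By Lemma \ref{lem:tubes}(2), the chain terminates. Thus $\ch$ is noetherian, and it is a weighted curve.

The quotient $\ch/\ch_0$ is a length category. Let $Z$ and $Z'$ become simple in it, where we may assume that $Z'$ has no nonzero subobject in $\ch_0$. Lemma \ref{lem:tubes}(1) gives a subobject $X_n\subset Z$ of finite colength and a nonzero map $X_n\to Z'$. Its image is not in $\ch_0$, so $Z\cong Z'$ in the quotient. Hence the classes of $\ch_0$ span a hyperplane in $N_\R$.

On this hyperplane different $\tau$-orbits are orthogonal. For a combination $x=\sum_jc_j\wh{\tau^jS}$ over one orbit,
\[
(x,x)=h(S,S)\sum_j(c_j-c_{j+1})^2\ge0 .
\]
A form which is positive semidefinite on a hyperplane has at most one negative eigenvalue.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

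If $\ca$ is noetherian, it is a weighted curve by Theorem \ref{thm:A} and the finiteness of orbits shown above. In view of Proposition \ref{prop:curve}, it remains to treat the case where $\ca$ has no simple object and $E\neq0$ satisfies $(E,-)=0$.

Put $r=\langle-,E\rangle=-\langle E,-\rangle$. By Serre duality, $r(\tau Z)=r(Z)$. Since $E$ has infinite length, (P) and Lemma \ref{lem:rho} show that
\begin{equation}\label{eq:E}
\rho^+(E)+\rho^-(E)>0\quad\text{for every unbounded family.}
\end{equation}
In particular $r\neq0$.

Let $X\in\ca$. On subobjects of $X$, the integer $r$ is at least $-e(X,E)$, so it attains a minimum. An infinite chain of subobjects attaining it would give an unbounded family with $r(\xi)=0$, contrary to \eqref{eq:E}. So there is a subobject $X'$ which attains the minimum and is minimal with this property. All nonzero quotients of $X'$ have $r<0$, and all subobjects of $X/X'$ have $r\ge0$. These two conditions therefore define a torsion pair $(\ct,\cf)$, which is $\tau$-stable.

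Let $\ca^\dagger$ be the tilted category formed by $\ct[-1]$ and $\cf$. It is connected, of finite rank, and has Serre duality. On it, $r$ is an integer-valued rank function.

The category $\ca^\dagger$ is not a length category. Otherwise $\overline S$ would have class zero for each simple $S$, which forces $r(S)=0$ and hence $r=0$. Also $\ca^\dagger$ has a simple object. Otherwise $r$ would be positive on all nonzero objects by (P), and lengths would be bounded by $r$. Now Proposition \ref{prop:curve} applies to $\ca^\dagger$. \qed

\section{Semi-derived Ringel-Hall algebras and quantum loop algebras}\label{sec:hall}

In this section $\bfk=\mathbb F_q$ and $\sqq=\sqrt q$, and we shall prove Theorem \ref{thm:D}.

\subsection{Semi-derived Ringel-Hall algebras}

We need the following facts from \cite{LP21}; see also \cite[\S4]{LR26}. The algebra $\SDH(\ca)$ has a basis
\begin{equation}\label{eq:basis}
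[C_X]*[K_\alpha]*[K^*_\beta]*[C^*_Y],
\end{equation}
where $X,Y$ run over the isomorphism classes of objects and $\alpha,\beta\in K_0(\ca)$. The elements $[C_X]$ and the elements $[C^*_Y]$ span two copies of the twisted Ringel-Hall algebra. The maps $\alpha\mapsto[K_\alpha]$ and $\alpha\mapsto[K^*_\alpha]$ are multiplicative. The algebra is graded by $K_0(\ca)$, and the degree of \eqref{eq:basis} is the class of $X$ minus that of $Y$. Conjugation by $[K_\alpha]$ acts in degree $\gamma$ as $\sqq^{(\alpha,\gamma)}$.

\subsection{Realizations}

Let $\fg$ be a symmetrizable Kac-Moody algebra with simple roots $\alpha_i$, root lattice $Q$, and symmetrized Cartan matrix $(\alpha_i,\alpha_j)=d_ic_{ij}$. Put $\wh Q=Q\oplus\Z\delta$. Let $\tU_\sqq(L\fg)$ be a Drinfeld double quantum loop algebra of $\fg$, twisted or untwisted. The precise presentation plays no role, as we use only the following part of it; cf.\ \cite[\S3.3]{LR26}.

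The algebra is $\wh Q$-graded. It contains elements $X^\pm_{i,0}$ of degree $\pm\alpha_i$, invertible elements $K_i,K_i'$ of degree zero, and central invertible elements $C,C'$ of degree zero. For some $i_0$ and some $m>0$ it contains elements $H_{i_0,\pm m}$ of degree $\pm m\delta$. They satisfy, with nonzero scalars $a_i$ and $b$,
\begin{gather}
K_iX^+_{j,0}=\sqq^{(\alpha_i,\alpha_j)}X^+_{j,0}K_i,\qquad
[X^+_{i,0},X^-_{i,0}]=a_i(K_i-K_i'),\label{eq:rel1}\\
[H_{i_0,m},H_{i_0,-m}]=b\,(C^m-C'^{\,m}).\label{eq:rel2}
\end{gather}

\begin{definition}\label{def:real}
A \emph{realization} of $\tU_\sqq(L\fg)$ on $\ca$ consists of an injective group homomorphism $\phi\colon\wh Q\to K_0(\ca)$ and an algebra homomorphism $\Omega\colon\tU_\sqq(L\fg)\to\SDH(\ca)$ with the following properties. The map $\Omega$ sends degree $\gamma$ to degree $\phi\gamma$, and
\[
K_i\mapsto[K_{\phi\alpha_i}],\qquad K_i'\mapsto[K^*_{\phi\alpha_i}],\qquad C\mapsto[K_{\phi\delta}],\qquad C'\mapsto[K^*_{\phi\delta}].
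\]
Moreover, $\Omega(C)$ is central.
\end{definition}

For the homomorphism of \cite{LR26}, and likewise in \cite{Sch04,DJX12}, the map $\phi$ is bijective. In that case $\ca$ automatically has finite rank, and the centrality of $\Omega(C)$ is automatic too. Indeed, $\Omega(C)$ commutes with $\Omega(X^+_{i,0})$ and $\Omega(H_{i_0,m})$, which are nonzero by \eqref{eq:rel1} and \eqref{eq:rel2}. So $\phi\delta$ is orthogonal to $\phi(\wh Q)$.

\begin{lemma}\label{lem:object}
For any realization, $(\phi\alpha_i,\phi\alpha_j)=(\alpha_i,\alpha_j)$, and $\ca$ has a nonzero object $E$ with $(E,-)=0$.
\end{lemma}

\begin{proof}
Since $\phi\alpha_j\ne0$, the second relation in \eqref{eq:rel1} gives $\Omega(X^+_{j,0})\neq0$. The first relation then gives the first assertion.

Let $I$ be the span of the elements \eqref{eq:basis} with $Y\neq0$. It is the left ideal generated by the $[C^*_Y]$ with $Y\neq0$, because these span an ideal of the Ringel-Hall algebra. A homogeneous element lies in $I$ unless its degree is the class of an object.

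Put $\gamma=m\,\phi\delta\ne0$. If neither $\gamma$ nor $-\gamma$ were the class of an object, then both $\Omega(H_{i_0,\pm m})$ would lie in $I$, and so would their commutator. By \eqref{eq:rel2}, this commutator is $b([K_\gamma]-[K^*_\gamma])$, which is not in $I$. Hence $\gamma$ or $-\gamma$ is the class of an object $E\ne0$. Since $[K_\gamma]$ is central, $(E,-)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $E$ be as in Lemma \ref{lem:object}. If $\ca$ is not a length category, then Theorem \ref{thm:C} applies.

Suppose that $\ca$ is a length category, and let $S_1,\dots,S_n$ be the distinct composition factors of $E$, with multiplicities $m_i>0$. For any other simple object $S$, the equality $(E,S)=0$ shows that $S$ has no extensions with the $S_i$ in either direction. As $\ca$ is connected, there is no such $S$. For $x=\sum_i x_i\wh S_i$, the equalities $(E,S_i)=0$ give
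\[
(x,x)=-\sum_{i<j}(S_i,S_j)\,m_im_j\Big(\frac{x_i}{m_i}-\frac{x_j}{m_j}\Big)^2\ge0 .
\]

In both cases $(-,-)$ has at most one negative eigenvalue on $N_\R$. By Lemma \ref{lem:object}, the form on $Q$ is its pull-back, so it has the same property.
\end{proof}

\begin{example}\label{ex:tree}
Take two copies of the star with five edges, and join a leaf of each to one new vertex. This gives a tree with $13$ vertices. In each star, twice the center plus the sum of the leaves is a vector $x$ with $(x,x)=-2$, and the two vectors are orthogonal. By Theorem \ref{thm:D}, the quantum loop algebra of this tree has no realization on any connected hereditary category of finite rank. The same holds for every Dynkin diagram with two disjoint subdiagrams of indefinite type that are not joined by an edge.
\end{example}

\begin{thebibliography}{HRS96}

\bibitem[BK90]{BK90} A. Bondal and M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

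\bibitem[BV03]{BV03} A. Bondal and M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[Br13]{Br13} T. Bridgeland, \emph{Quantum groups via Hall algebras of complexes}, Ann. of Math. \textbf{177} (2013), 739--759.

\bibitem[BS13]{BS13} I. Burban and O. Schiffmann, \emph{The composition Hall algebra of a weighted projective line}, J. Reine Angew. Math. \textbf{679} (2013), 75--124.

\bibitem[Ch02]{Ch02} W. Chin, \emph{Hereditary and path coalgebras}, Comm. Algebra \textbf{30} (2002), 1829--1831.

\bibitem[DJX12]{DJX12} R. Dou, Y. Jiang and J. Xiao, \emph{The Hall algebra approach to Drinfeld's presentation of quantum loop algebras}, Adv. Math. \textbf{231} (2012), 2593--2625.

\bibitem[El24]{El24} A. Elagin, \emph{Thick subcategories on weighted projective curves and nilpotent representations of quivers}, preprint, 2024.

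\bibitem[EL21]{EL21} A. Elagin and V. Lunts, \emph{Thick subcategories on curves}, Adv. Math. \textbf{378} (2021), 107525.

\bibitem[Ga73]{Ga73} P. Gabriel, \emph{Indecomposable representations II}, Symposia Mathematica XI, Academic Press, 1973, 81--104.

\bibitem[GL87]{GL87} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. \textbf{1273}, Springer, 1987, 265--297.

\bibitem[GL91]{GL91} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991), 273--343.

\bibitem[Gr95]{Gr95} J. A. Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995), 361--377.

\bibitem[Ha01]{Ha01} D. Happel, \emph{A characterization of hereditary categories with tilting object}, Invent. Math. \textbf{144} (2001), 381--398.

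\bibitem[HR02]{HR02} D. Happel and I. Reiten, \emph{Hereditary abelian categories with tilting object over arbitrary base fields}, J. Algebra \textbf{256} (2002), 414--432.

\bibitem[HRS96]{HRS96} D. Happel, I. Reiten and S. Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no. 575.

\bibitem[Ka97]{Ka97} M. Kapranov, \emph{Eisenstein series and quantum affine algebras}, J. Math. Sci. \textbf{84} (1997), 1311--1360.

\bibitem[KS06]{KS06} M. Kashiwara and P. Schapira, \emph{Categories and sheaves}, Grundlehren Math. Wiss. \textbf{332}, Springer, 2006.

\bibitem[Ku16]{Ku16} D. Kussin, \emph{Weighted noncommutative regular projective curves}, J. Noncommut. Geom. \textbf{10} (2016), 1465--1540.

\bibitem[LeR06]{LeR06} H. Lenzing and I. Reiten, \emph{Hereditary noetherian categories of positive Euler characteristic}, Math. Z. \textbf{254} (2006), 133--171.

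\bibitem[LP21]{LP21} M. Lu and L. Peng, \emph{Semi-derived Ringel-Hall algebras and Drinfeld double}, Adv. Math. \textbf{383} (2021), 107668.

\bibitem[LR26]{LR26} M. Lu and S. Ruan, \emph{Twisted quantum loop algebras via semi-derived Ringel-Hall algebras}, arXiv preprint, June 2026.

\bibitem[Ne22]{Ne22} A. Negu\c t, \emph{Quantum loop groups for symmetric Cartan matrices}, arXiv:2207.05504.

\bibitem[RV02]{RV02} I. Reiten and M. Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. \textbf{15} (2002), 295--366.

\bibitem[Rin90]{Rin90} C. M. Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. \textbf{101} (1990), 583--591.

\bibitem[vR16]{vR16} A.-C. van Roosmalen, \emph{Numerically finite hereditary categories with Serre duality}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7189--7238.

\bibitem[Sch04]{Sch04} O. Schiffmann, \emph{Noncommutative projective curves and quantum loop algebras}, Duke Math. J. \textbf{121} (2004), 113--168.

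\end{thebibliography}

\end{document}
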